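\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\pp}[1]{{\mathfrak #1}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}[lemma]{Assumption}

\title[Colengths and Hilbert-Samuel Multiplicities]
{\sc Colengths as Alternating Sums of Hilbert-Samuel Multiplicities}
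\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Liu and Ulrich wrote the colength of a licci $\pp m$-primary ideal in a Gorenstein local ring as an alternating sum of Hilbert-Samuel multiplicities. We give a formula that needs no linkage. To each basis element in a finite free resolution of a module $M$ of finite length we attach an explicit $\pp m$-primary ideal built from minors. In dimension $d$, the alternating sum of the multiplicities of these ideals is $d!$ times the Dutta multiplicity of $M$. This computes the colength of every $\pp m$-primary ideal in a regular local ring, of every perfect one in a complete intersection or in a Gorenstein ring with $d\le 4$, and of every licci one. We also find the least $c\geq1$ such that $c$ times the colength of a perfect ideal is always an integer combination of multiplicities, over Gorenstein rings with algebraically closed residue field. It is $1,1,2,2$ for $d=1,2,3,4$, and for $d\geq5$ there is no such $c$.
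\end{abstract}

\maketitle

Let $(R,\pp m)$ be a Gorenstein local ring of dimension $d\geq1$ with infinite residue field, and let $\pp a$ be an $\pp m$-primary ideal. The colength $\ell(R/\pp a)$ agrees with the Hilbert-Samuel multiplicity $\e(\pp a)$ when $\pp a$ is a complete intersection. The main theorem of Chan, Liu and Ulrich \cite[2.2]{CLU} extends this to ideals in the linkage class of a complete intersection, the {\em licci} ideals. If $\pp a=\pp a_0\sim\cdots\sim\pp a_n$ is a chain of links by minimal reductions that ends in a complete intersection, then
\begin{equation}\label{eq:clu}
\ell(R/\pp a)=\sum_{i=0}^n(-1)^i\e(\pp a_i).
\end{equation}
For $d=2$ this covers all $\pp m$-primary ideals that are {\em perfect}, that is, of finite projective dimension. For $d\geq3$ it misses ideals as simple as $\pp m^2$ in a regular local ring.

Here we replace the chain of links by a finite free resolution $F$ of $R/\pp a$. To the $j$th basis element of $F_i$ we attach an $\pp m$-primary ideal $\pp a_{ij}$, given by a closed expression in $\pp a$ and the minors of the differentials. Our main result, Theorem~\ref{main}, states that
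\begin{equation}\label{eq:intro}
d!\,\ell(R/\pp a)=\sum_{i,j}(-1)^i\e(\pp a_{ij})
\end{equation}
for every perfect $\pp a$ if $R$ is a complete intersection or $d\leq4$, and for every licci $\pp a$. In particular, (\ref{eq:intro}) holds for all $\pp m$-primary ideals of all regular local rings. The formula applies to modules as well. Over an arbitrary local ring its right-hand side is $d!$ times the Dutta multiplicity (Theorem~\ref{chern}), and the length is recovered by adding multiplicities on finitely many fixed quotient rings (Corollary~\ref{anyring}).

Formula (\ref{eq:intro}) uses different ideals from (\ref{eq:clu}), has a factor on the left, and restricts the dimension when $R$ is only Gorenstein. Theorem~\ref{sharp} shows that some factor and this restriction are both forced, whatever ideals one uses. In dimensions $3$ and $4$ there are Gorenstein rings in which all multiplicities are even and some perfect ideal has odd colength. In each dimension $d\geq5$, no fixed multiple of the colength of a perfect ideal is always an integer combination of multiplicities.

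The later formulas of this kind that we know of, by Kodiyalam and Mohan \cite{KM}, Shibata \cite{Sh}, and Hayasaka and Kodiyalam \cite{HK}, concern two-dimensional regular local rings. In higher dimension the closest work is that of Roberts \cite{R2}, who expressed local Chern characters through an invariant of matrices that generalizes the multiplicity. Splitting a complex after a projective base change is a standard technique \cite{Fu,R3}. Our contribution to it is an explicit splitting that involves only $\pp m$-primary ideals of $R$. The resulting identities are local analogues of those of Peskine and Szpiro \cite{PS} for the shifts in a graded resolution.

Section~1 collects the facts we use about local Chern characters. In Section~2 we construct the ideals $\pp a_{ij}$ and prove the main theorem. Section~3 rewrites the formula with mixed multiplicities and lowers $d!$ to $(d-1)!$. Section~4 proves an auxiliary vanishing statement that is needed only for $d=4$. In Section~5 we determine the least possible factors.

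\section{Local Chern Characters and Multiplicities}

Throughout, $(R,\pp m)$ is a Noetherian local ring of dimension $d\geq1$, and $F$ is a bounded complex of finite free $R$-modules whose homology has finite length. We write $\chi(F)=\sum(-1)^i\ell(H_i(F))$ and $F^*=\Hom(F,R)$. Completion does not change lengths or multiplicities, so we may assume that $R$ is a homomorphic image of a regular local ring.

We refer to \cite[Chapter 18 and \S20.1]{Fu} and \cite[Chapters 11 and 12]{R3} for local Chern characters. They are additive on short exact sequences of complexes of vector bundles, vanish on exact complexes, and commute with proper push-forward. For an effective Cartier divisor $D$, the $k$th local Chern character of $\OO(-D)\to\OO$, placed in degrees $1$ and $0$, is intersection with $(-1)^{k-1}D^k/k!$ for $k\geq1$ \cite[Corollary 18.1.2]{Fu}.

The complex $F$ gives linear maps $\ch_k(F)\colon A_k(R)_{\mathbb Q}\to\mathbb Q$ on the Chow groups, with $\ch_k(F^*)=(-1)^k\ch_k(F)$. We have $\ch_0(F)=0$, since the alternating sum of the ranks of $F$ is zero. A finite module $N$ has Todd classes $\tau_k(N)\in A_k(R)_{\mathbb Q}$. They vanish for $k>\dim N$, and $\tau_{\dim N}(N)$ is the cycle of $N$. The {\em Dutta multiplicity} of $F$ is
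\[
\chi_\infty(F)=\sum_{\dim R/P=d}\ell(R_P)\,\ch_d(F)([R/P]).
\]
If $F$ resolves a module $M$, we also write $\chi_\infty(M)$.

\begin{theorem}[{\cite{Fu,R3}; for (d), Foxby \cite{Fo} and Roberts \cite{R1}}]\label{RR}
\hfill
\begin{itemize}
\item[(a)] $\chi(F\otimes N)=\sum_k\ch_k(F)(\tau_k(N))$ for every finite module $N$.
\item[(b)] If $R$ is a complete intersection, then $\tau_k(R)=0$ for $k<d$.
\item[(c)] If $R$ is Gorenstein, then $\tau_{d-1}(R)=0$.
\item[(d)] If $R$ is equidimensional and $d\geq2$, then $\ch_1(F)=0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{koszul}
Suppose that $\chi(F\otimes N)=0$ whenever $\dim N<d$. By (a) and induction on $k$, we get $\ch_k(F)=0$ for $k<d$, and so $\chi(F)=\chi_\infty(F)$. This applies to the Koszul complex on a system of parameters.
\end{remark}

Next consider finitely many ideals, each $\pp m$-primary or equal to $R$, and let $X$ be the blow-up of their product. If $\pp b$ is a product of powers of these ideals, let $[\pp b]$ be the Cartier divisor on $X$ with ideal sheaf $\pp b\OO_X$. For a prime $P$ with $k=\dim R/P\geq1$, let $X_P\subset X$ be the strict transform of $\Spec R/P$. Then
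\begin{equation}\label{eq:mult}
\e(\pp b;R/P)=(-1)^{k-1}\deg\big([\pp b]^k\cdot[X_P]\big),
\end{equation}
see \cite[\S4.3]{Fu}. For a form $g$ of degree $d$ in the divisors $[\pp b]$ we set
\[
\e(g)=(-1)^{d-1}\sum_{\dim R/P=d}\ell(R_P)\deg\big(g\cdot[X_P]\big).
\]
Thus $\e([\pp b]^d)=\e(\pp b)$, and by polarization $\e([\pp b_1]\cdots[\pp b_d])$ is the mixed multiplicity of $\pp b_1,\dots,\pp b_d$. It is zero if some $\pp b_t=R$.

\begin{theorem}[{Teissier, Rees; see \cite[Chapter 17]{HS}}]\label{joint}
If the residue field is infinite, the mixed multiplicity of $\pp m$-primary ideals $\pp b_1,\dots,\pp b_d$ equals $\e((y_1,\dots,y_d))$ for a suitable system of parameters with $y_t\in\pp b_t$.
\end{theorem}

\section{Colength without Linkage}

\begin{assumption}\label{assume}
Write $F$ as
\[
0\longrightarrow F_p\stackrel{\varphi_p}{\longrightarrow}\cdots\longrightarrow F_1\stackrel{\varphi_1}{\longrightarrow}F_0\longrightarrow0,
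\]
fix ordered bases $F_i=R^{b_i}$, and put $\varphi_0=0$ and $\varphi_{p+1}=0$. Let $\pp q$ be an $\pp m$-primary ideal such that multiplication by each of its elements is null-homotopic on $F$. Such an ideal exists because $H_0(\Hom(F,F))$ has finite length. If $F$ resolves $M\neq0$, one may take $\pp q=\operatorname{ann}M$. In particular one may take $\pp q=\pp a$ for $M=R/\pp a$.

For $0\leq i\leq p$ and $1\leq j\leq b_i$, let $\varphi_{i+1}^{(j)}$ consist of the first $j$ rows of the matrix of $\varphi_{i+1}$. Write $I_k$ for the ideal of $k\times k$ minors, with $I_0=R$. Put $\pp f_{i0}=R$ and
\begin{equation}\label{eq:ideals}
\pp f_{ij}=\sum_{k=0}^j\pp q^{\,j-k}I_k\big(\varphi_{i+1}^{(j)}\big),
\qquad
\pp a_{ij}=\pp q^{\,p-i}\,\pp f_{ij}\prod_{(k,l)\neq(i,j)}\pp f_{k,l-1}.
\end{equation}
Here and below, pairs of indices run over the basis elements of $F$.
\end{assumption}

Each $\pp a_{ij}$ contains a power of $\pp q$. It is also contained in $\pp q$, as $\pp f_{pj}=\pp q^j$. So it is $\pp m$-primary. No general position is required of the bases, and the construction commutes with every local homomorphism whose closed fiber is Artinian.

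Let $X$ be the blow-up of $\pp q\prod\pp f_{ij}$, let $F_X=F\otimes\OO_X$, and put $\pp h=\prod\pp f_{i,j-1}$. The following lemma is the key step. It uses a variant of the d\'ecalage construction of Berthelot and Ogus \cite[\S8]{BO}.

\begin{lemma}\label{split}
The subsheaves
\[
E_i=\pp h\,\pp q^{\,p-i}\big(\pp qF_{X,i}+\varphi_{i+1}F_{X,i+1}\big)\subset F_{X,i}
\]
form an exact subcomplex $E$ of $F_X$. The image $E_{ij}\subset\OO_X^j$ of $E_i$ under the projection to the first $j$ coordinates is locally free of rank $j$. The kernel of $E_{ij}\to E_{i,j-1}$ is the ideal $\pp a_{ij}\OO_X$ in the $j$th coordinate.
\end{lemma}

\begin{proof}
We work in a local ring of $X$. There $\pp q$, $\pp h$ and $\pp f_{ij}$ are generated by nonzerodivisors $t$, $h$ and $f_{ij}$. First,
\[
\varphi_{i+1}(E_{i+1})=ht^{p-i}\varphi_{i+1}F_{X,i+1}\subset E_i,
\]
so $E$ is a subcomplex. Suppose that $z=ht^{p-i}(tu+\varphi_{i+1}v)$ is a cycle. Then $\varphi_iu=0$, since $h$ and $t$ are nonzerodivisors. Multiplication by $t$ is null-homotopic, so $tu\in\varphi_{i+1}F_{X,i+1}$. Hence $z\in\varphi_{i+1}(E_{i+1})$, and $E$ is exact.

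Write $E_{ij}=ht^{p-i}G_j$, where $G_j$ is spanned by the columns of the matrix $(\varphi_{i+1}^{(j)}\mid t\cdot\mathrm{Id}_j)$. The maximal minors of this matrix generate $(f_{ij})$, so one of them generates it. By Cramer's rule the corresponding $j$ columns are a basis of $G_j$. Therefore the surjection $G_j\to G_{j-1}$ splits, and its kernel is freely generated by a vector $(0,\dots,0,g)$. Comparing determinants gives $(f_{ij})=(gf_{i,j-1})$. So the kernel of $E_{ij}\to E_{i,j-1}$ is generated by $ht^{p-i}f_{ij}/f_{i,j-1}$, which generates $\pp a_{ij}\OO_X$.
\end{proof}

\begin{theorem}\label{chern}
In the setting of $\ref{assume}$, let $P$ be a prime with $k=\dim R/P\geq1$. Then
\[
k!\,\ch_k(F)([R/P])=\sum_{i,j}(-1)^i\e(\pp a_{ij};R/P).
\]
In particular, $d!\,\chi_\infty(F)=\sum_{i,j}(-1)^i\e(\pp a_{ij})$.
\end{theorem}

\begin{proof}
We take all local Chern characters on $X$ with support in the fiber over $\pp m$. Since $E$ is an exact complex of vector bundles, $F_X$ has the same local Chern character as the mapping cone of $E\to F_X$. Truncating both complexes by degree filters this cone. The quotients are the two-term complexes $E_i\to F_{X,i}$, placed in degrees $i+1$ and $i$.

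By Lemma~\ref{split} there are exact sequences of two-term complexes of vector bundles
\[
0\to[\pp a_{ij}\OO_X\to\OO_X]\to[E_{ij}\to\OO_X^j]\to[E_{i,j-1}\to\OO_X^{j-1}]\to0.
\]
All these complexes are exact off the fiber over $\pp m$. Additivity gives
\[
\ch_k(F_X)\cap[X_P]=\sum_{i,j}(-1)^i\,\frac{(-1)^{k-1}}{k!}\,[\pp a_{ij}]^k\cdot[X_P].
\]
Push forward along $X\to\Spec R$, which sends $[X_P]$ to $[R/P]$, and use (\ref{eq:mult}). This proves the first assertion. The second follows from the associativity formula for multiplicities.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\geq1$. Let $M$ be a module of finite length with a finite free resolution $F$, and let $\pp a_{ij}$ be the ideals $(\ref{eq:ideals})$. Assume one of the following:
\begin{itemize}
\item[(a)] $R$ is a complete intersection, for instance a regular local ring;
\item[(b)] $d\leq2$, or $R$ is Gorenstein and $d\leq4$;
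\item[(c)] $R$ is Gorenstein and $M=R/\pp a$ with $\pp a$ licci.
\end{itemize}
Then
\[
d!\,\ell(M)=\sum_{i=0}^p(-1)^i\sum_{j=1}^{b_i}\e(\pp a_{ij}).
\]
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. By Theorem~\ref{chern} we must show that $\ell(M)=\chi_\infty(M)$. In case (a), and in case (b) with $d\leq3$, this follows from Theorem~\ref{RR}. For $d=4$ we need in addition that $\ch_2(F)=0$. This is Proposition~\ref{four}, whose proof does not use the present theorem.

For (c), put $\delta=\ell-\chi_\infty$. Let $\pp a$ and $\pp a'$ be linked by a parameter ideal $\pp c$, and suppose that $\pp a'$ is perfect. There is an exact sequence
\[
0\longrightarrow\Ext^d(R/\pp a',R)\longrightarrow R/\pp c\longrightarrow R/\pp a\longrightarrow0.
\]
The first module has the same length as $R/\pp a'$. It is resolved by the dual of the minimal resolution of $R/\pp a'$, shifted by $d$, so it also has the same Dutta multiplicity. By Remark~\ref{koszul}, $\delta(R/\pp c)=0$. Hence $\pp a$ is perfect and $\delta(R/\pp a)=-\delta(R/\pp a')$. Induction on the number of links completes the proof.
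\end{proof}

With no hypothesis on the ring, Theorems~\ref{RR}(a) and \ref{chern} give the following.

\begin{corollary}\label{anyring}
Let $R$ be any Noetherian local ring of positive dimension, and let the rational cycle $\sum n_P[\widehat R/P]$ represent $\sum_{k\geq1}\tau_k(\widehat R)$. Then for every $F$ as in $\ref{assume}$,
\[
\chi(F)=\sum_P\frac{n_P}{(\dim\widehat R/P)!}\sum_{i,j}(-1)^i\e(\pp a_{ij};\widehat R/P).
\]
\end{corollary}

\begin{remark}
Outside the licci class, the multiplicities along a chain of links do not determine the colength. In $k[[x,y,z]]$ let $\pp c=(x^3,y^3,z^3)$. The ideals $\pp m^3$ and $\pp c+\pp m^4$ are linked by $\pp c$, which is a minimal reduction of both. So each starts an infinite chain of links by minimal reductions in which every multiplicity is $27$. Their colengths are $10$ and $17$.
\end{remark}

\section{Formulas with Mixed Multiplicities}

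The common factor $\pp h\pp q^p$ serves only to make the $\pp a_{ij}$ ideals, and it can be dropped if one works with mixed multiplicities. Put
\[
x_{ij}=[\pp f_{ij}]-[\pp f_{i,j-1}]-i[\pp q],
\qquad
s_k=\sum_{i,j}(-1)^ix_{ij}^k.
\]
The divisors $x_{ij}$ play the role of the shifts in a graded resolution.

\begin{theorem}\label{mixed}
In the setting of $\ref{assume}$ the following hold.
\begin{itemize}
\item[(a)] $\e(s_kg)=0$ for $0\leq k<d$ and every form $g$ of degree $d-k$.
\item[(b)] $\e(s_d)=d!\,\chi_\infty(F)$.
\item[(c)] If $g_d$ is the part of degree $d$ of $\prod_{i,j}(1-x_{ij})^{(-1)^{i+1}}$, then $\e(g_d)=(d-1)!\,\chi_\infty(F)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z=[\pp h\pp q^p]$, so that $[\pp a_{ij}]=x_{ij}+z$. The complex $E\otimes\OO_X(z)$ is exact, and its $i$th term is filtered by the line bundles $\OO_X(-x_{ij})$. Taking ordinary Chern characters, we see that $s_k$ acts as zero on the rational Chow groups of the fiber over $\pp m$. Since $g$ has positive degree, $g\cdot[X_P]$ is a class on that fiber. This proves (a).

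By (a) and the binomial theorem,
\[
\sum_{i,j}(-1)^i\e(\pp a_{ij})=\sum_{k=0}^d\binom dk\e(s_kz^{d-k})=\e(s_d),
\]
so (b) follows from Theorem~\ref{chern}. The product in (c) equals $\exp(\sum_{k\geq1}s_k/k)$. Hence $g_d-s_d/d$ is a polynomial in $s_1,\dots,s_{d-1}$, and (c) follows from (a) and (b).
\end{proof}

The form $g_d$ has integer coefficients. Together with Theorem~\ref{joint} this gives:

\begin{corollary}\label{integral}
In the setting of Theorem~$\ref{main}$, assume that the residue field is infinite. Then $(d-1)!\,\ell(M)=\e(g_d)$ is an integer combination of Hilbert-Samuel multiplicities of parameter ideals, each generated by elements of the ideals $\pp q$ and $\pp f_{ij}$.
\end{corollary}

\begin{example}
Let $R=k[[x,y]]$, $M=R/\pp m^2$ and $\pp q=\pp m^2$, and let the rows of $\varphi_2$ be $(y,0)$, $(-x,y)$, $(0,-x)$. Put $J=(y,x^2)$ and $K=(y^2)+\pp m^3$. Then
\[
\pp f_{01}=\pp m^2,\quad\pp f_{11}=J,\quad\pp f_{12}=K,\quad\pp f_{13}=\pp m^4,\quad\pp f_{2j}=\pp m^{2j}.
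\]
The multiplicities of $\pp m,J,K$ are $1,2,6$, and the mixed multiplicities of $(\pp m,J)$, $(\pp m,K)$, $(J,K)$ are $1,2,3$. Thus
\[
\e(s_2)=4-(2+2+2)+(4+4)=6=2!\,\ell(M).
\]
\end{example}

\begin{remark}
In \cite[2.4]{CLU}, formula (\ref{eq:clu}) is applied to Buchsbaum-Rim multiplicities in dimension two. Theorem~\ref{chern} applies in the same way over any $R$ with infinite residue field. Let $M\subsetneq R^r$ have finite colength, and let $F$ be the Buchsbaum-Rim complex of a reduction of $M$ with $r+d-1$ generators. By \cite[4.2]{BR}, $\chi(F)=\br(M)$ and $\chi(F\otimes N)=0$ for $\dim N<d$. Remark~\ref{koszul} then gives $d!\br(M)=\sum(-1)^i\e(\pp a_{ij})$.
\end{remark}

\section{The Four-Dimensional Case}

This section supplies the vanishing used in Theorem~\ref{main}(b); compare \cite[Remark 6.8]{Ku}. We include a proof for lack of a published reference. It combines a Hodge index argument on a degenerate fiber, in the spirit of \cite{BGS}, with the perturbation of a nef class, as in \cite{dCM}.

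\begin{proposition}\label{four}
If $R$ is complete and equidimensional of dimension $4$, then $\ch_2(F)=0$.
\end{proposition}

From now on $\Lambda$ denotes a complete discrete valuation ring. We first reduce to a projective situation.

\begin{lemma}\label{reduce}
It suffices to prove that $\ch_2(F)=0$ when $R=\OO_{S,s}$, where $S$ is an integral flat projective $\Lambda$-scheme of dimension $4$, the point $s$ is closed, and the residue field of $\Lambda$ is algebraically closed.
\end{lemma}

\begin{proof}
By Theorem~\ref{RR}(a) and (d), over an equidimensional ring of dimension $4$ the number $\chi(F\otimes N)$, for $\dim N\leq2$, is the value of $\ch_2(F)$ on the two-dimensional cycle of $N$.

Suppose that Proposition~\ref{four} fails on $[R/P]$, and let $N$ be the normalization of $R/P$. Then $N$ is Cohen-Macaulay of dimension $2$, and $\chi(F\otimes N)\neq0$. After factoring out a minimal prime contained in $P$, the ring $R$ is finite and torsion-free over $A=\Lambda[[x_1,x_2,x_3]]$, with the same residue field. These properties of $R$ and $N$ persist when we replace $\Lambda$ by a complete extension with the same uniformizer and algebraically closed residue field.

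Let $\pp n$ be the maximal ideal of $A$, and let $A_0\subset A$ be the henselization of $\Lambda[x_1,x_2,x_3]$ at the contraction of $\pp n$. Choose an $N$-regular sequence $y=y_1,y_2$ in $\pp q\cap A_0$. Consider the following data:
\begin{itemize}
\item the algebra $R$, the complex $F$ and the $R$-module $N$;
\item null homotopies on $F$ for generators of $\pp q\cap A_0$;
\item an exact sequence $A^a\to A^b\to A^c$ whose first map presents $R$;
\item an $A$-free resolution of $N$ of length two.
\end{itemize}
Apart from exactness, these data are described by a solution in $A$ of finitely many polynomial equations over $A_0$. Artin approximation \cite[1.10]{Ar} gives data $R',F',N',\dots$ over $A_0$ that agree with them modulo $\pp n^t$, for any prescribed $t$. For large $t$ the two exact sequences remain exact \cite[Lemma 3.1]{CdJ}. So $R'$ is local, finite and torsion-free over $A_0$, and $\operatorname{depth}N'\geq2$. The homotopies show that $F'$ has homology of finite length.

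Take $t$ so large that also $\pp n^{t-1}N\subset(y)N$. Nakayama's lemma gives $N'/(y)N'\cong N/(y)N$. Hence $\dim N'=2$, the sequence $y$ is $N'$-regular, and $F'\otimes N'/(y)N'\cong F\otimes N/(y)N$. As $y_1$ and $y_2$ are null-homotopic on $F$,
\[
\sum_i\ell\big(H_i(F\otimes N/(y)N)\big)z^i=(1+z)^2\sum_i\ell\big(H_i(F\otimes N)\big)z^i,
\]
and likewise for $F'$ and $N'$. Therefore $\chi(F'\otimes N')=\chi(F\otimes N)\neq0$.

Finally, $R'$, $F'$ and $N'$ descend to a local ring of an \'etale neighborhood in $\Spec\Lambda[x_1,x_2,x_3]$, with no change of lengths. Take a prime filtration of the module and factor out a suitable minimal prime. We obtain a counterexample over a four-dimensional local domain that is flat and essentially of finite type over $\Lambda$, with the same residue field. A projective closure gives $S$.
\end{proof}

Assume that $\Lambda$ has algebraically closed residue field. Let $T$ be an integral projective strictly semistable $\Lambda$-scheme of relative dimension $m\in\{2,3\}$, with an ample divisor $H$. Thus $T$ is regular, and its special fiber $T_0=Y_1+\cdots+Y_n$ is a connected reduced principal divisor with simple normal crossings. Let
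\[
\cW=\bigoplus_uN^1(Y_u)_{\mathbb R},
\]
where $N^1$ denotes divisors modulo numerical equivalence. Let $\Sigma$ run over the connected components of the $Y_u\cap Y_v$ with $u<v$, and put $\partial_\Sigma w=w_u|_\Sigma-w_v|_\Sigma\in N^1(\Sigma)_{\mathbb R}$. Let $\cK\subset\cW$ be the common kernel of the maps $\partial_\Sigma$.

A divisor $\Theta$ on $T$ defines $\bar\Theta=(\Theta|_{Y_u})_u\in\cK$. Let $\cV$ be the span of the $\bar Y_u$. Since $\sum\bar Y_u=0$, we have $\dim\cV\leq n-1$.

\begin{lemma}\label{index}
The form $(\alpha,\beta)=\sum_u(\alpha_u\beta_uH^{m-2})_{Y_u}$ on $\cK$ has radical $\cV$ and exactly one positive eigenvalue.
\end{lemma}

\begin{proof}
We have $(\alpha,\bar Y_v)=\sum_{u\neq v}((\alpha_u-\alpha_v)H^{m-2})_{Y_u\cap Y_v}=0$ and $(\bar H,\bar H)>0$. Suppose that $(\alpha,\bar H)=0$. The matrix $(-Y_uY_vH^{m-1})_{u,v}$ is the Laplacian of a connected weighted graph, so its image consists of all vectors with sum zero. After changing $\alpha$ by an element of $\cV$, we may thus assume that $\alpha_uH^{m-1}=0$ for every $u$. The Hodge index theorem on each $Y_u$ now gives $(\alpha,\alpha)\leq0$, with equality only for $\alpha=0$.
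\end{proof}

\begin{proof}[Proof of Proposition~$\ref{four}$]
Let $R=\OO_{S,s}$ be as in Lemma~\ref{reduce}. The blow-up $X$ of Section~2 extends to a blow-up $S'\to S$ that is an isomorphism away from $s$. By de Jong \cite[6.5]{dJ} there is an alteration $T\to S'$ such that $T$ is projective and strictly semistable over a finite extension of $\Lambda$, with geometrically irreducible generic fiber. Write $\pi\colon T\to S$ for the composite, and let $L$ be the pull-back of a very ample divisor on $S$. We use the notation above with $m=3$.

\smallskip
\noindent{\em Step 1. Two pairings.}
For $w\in\cW$ and a two-dimensional cycle $Z$ on $T$, put
\[
w\cdot Z=\sum_u\deg\big(w_u\cap(Y_u\cdot Z)\big).
\]
An element $w'\in\cW$ is itself represented by a real two-dimensional cycle. From $Y_u|_{Y_u}=-\sum_{v\neq u}Y_v|_{Y_u}$ we get
\begin{equation}\label{eq:form}
w\cdot w'=-\sum_\Sigma(\partial_\Sigma w\cdot\partial_\Sigma w')_\Sigma.
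\end{equation}
For a divisor $\Theta$ on $T$, put $\langle w,w'\rangle_\Theta=\sum_u(w_uw'_u\Theta)_{Y_u}$.

For $\Sigma\subset Y_u\cap Y_v$, let $\rho_\Sigma\in\cW$ have entries $\Sigma$ at $u$, $-\Sigma$ at $v$, and $0$ elsewhere. Let $\cR$ be the span of the $\rho_\Sigma$; it contains $\cV$. Intersection with Cartier divisors is commutative \cite[2.4]{Fu}, so $\cR\cdot Z=0$ for every $Z$. Also
\[
\langle w,\rho_\Sigma\rangle_\Theta=(\partial_\Sigma w\cdot\Theta)_\Sigma.
\]
Hence $\langle\cK,\cR\rangle_\Theta=0$, and Lemma~\ref{index} gives $\cK\cap\cR=\cV$.

For $D=\sum c_uY_u$ write $\Theta D=(c_u\Theta|_{Y_u})_u\in\cW$. Let $D_{ij}$ be the pull-back of $[\pp a_{ij}]$ to $T$, and put
\[
W=\sum_{i,j}(-1)^iD_{ij}D_{ij}\in\cW.
\]
Every two-dimensional integral subscheme of $S'$ is dominated by one of $T$. By the projection formula, (\ref{eq:mult}) and Theorem~\ref{chern}, it therefore suffices to show that $W\in\cR$. We use two properties of $W$.
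\begin{itemize}
\item[(i)] $W\cdot Z=0$ if $Z$ is integral and $\dim\pi(Z)\leq1$.
\item[(ii)] $W\cdot LD=0$ for all $D=\sum c_uY_u$, and $\langle W,\cW\rangle_L=0$.
\end{itemize}
If $\pi(Z)=\{s\}$, then (i) follows by taking the second Chern character of the pull-back to $Z$ of the exact complex $E$. Otherwise the image of $Z$ in $S'$ has dimension at most one, and (i) follows from the projection formula. Next, $W_u=0$ unless $\pi(Y_u)=\{s\}$, and $L$ is trivial on such a component. This proves (ii), and together with (i) it shows that $W\cdot W=0$.

\smallskip
\noindent{\em Step 2. For the form $(\ref{eq:form})$, there is a negative definite subspace $\cN\subset\cW$ of dimension $n-1$ orthogonal to $W$.}

Let $I=\{u:\dim\pi(Y_u)\geq2\}$, a nonempty set. We claim that the graph on $I$ whose edges are the $\Sigma$ with $(L^2)_\Sigma>0$ is connected. Let $C\subset T$ be the preimage of the intersection of two hyperplanes whose reductions are general. Then $C\cap T_0$ has dimension one. It meets $Y_u$ exactly when $u\in I$, and it meets $\Sigma$ only if $(L^2)_\Sigma>0$. Every component of $C$ has dimension at least two, and so meets the generic fiber. The generic fiber of $C$ is connected by \cite[2.1]{FL}, since it is the preimage of a linear space of codimension two under a map from a complete irreducible variety with three-dimensional image. Hence $C$ is connected. As $\Lambda$ is complete, $C\cap T_0$ is connected too, which proves the claim.

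Fix $u_0\in I$. Let $D$ range over the real combinations of the $Y_u$ with $u\in I\setminus\{u_0\}$, and $B$ over those with $u\notin I$. For $D'=\sum c_uY_u$ put
\[
Q_{\Theta\Theta'}(D')=\Theta D'\cdot\Theta'D'=-\sum_\Sigma(c_u-c_v)^2(\Theta\Theta')_\Sigma.
\]
The form $Q_{LH}$ is negative semidefinite. We have $Q_{LL}(D)<0$ for $D\neq0$ by the claim, and $Q_{HH}(B)<0$ for $B\neq0$. Moreover $B$ lies in the radical of $Q_{LL}$. So for $\epsilon>0$ and $\nu=LD+(L+\epsilon H)B$,
\[
\nu\cdot\nu=Q_{LL}(D)-\tfrac\epsilon2Q_{LH}(D)+2\epsilon\,Q_{LH}(B+\tfrac12D)+\epsilon^2Q_{HH}(B).
\]
For a fixed small $\epsilon$ this is negative unless $D=B=0$. The elements $\nu$ form the space $\cN$, and $W\cdot\nu=0$ by (i) and (ii).

\smallskip
\noindent{\em Step 3. We have $W\in\cK+\cR$.}

The subspace $\cP=\{w:\langle w,\cR\rangle_H=0\}$ has codimension at most $\dim\cR$. For $w\in\cP$, formula (\ref{eq:form}) and the Hodge index theorem on the surfaces $\Sigma$ give $w\cdot w\geq0$, with equality only if $w\in\cK$.

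Let $\cR'$ be a complement of $\cV$ in $\cR$. If $\nu+\rho\in\cP$ with $\nu\in\cN$ and $\rho\in\cR'$, then $0\leq(\nu+\rho)\cdot(\nu+\rho)=\nu\cdot\nu$. So $\nu=0$, and then $\rho\in\cK\cap\cR'=0$. Since $\dim\cN+\dim\cR'\geq\dim\cR$, it follows that
\[
\cW=\cP\oplus\cN\oplus\cR'.
\]
Write $W=\alpha+\nu+\rho$ accordingly. Then
\[
0\leq\alpha\cdot\alpha=(W-\nu)\cdot(W-\nu)=\nu\cdot\nu.
\]
Hence $\nu=0$ and $\alpha\in\cK$.

\smallskip
\noindent{\em Step 4. We have $\alpha\in\cV$.}

For $\beta\in\cK$ we have $\langle\alpha,\beta\rangle_\Theta=\langle W,\beta\rangle_\Theta$. In particular $\langle\alpha,\cK\rangle_L=0$. We claim that $\langle\alpha,\alpha\rangle_G\leq0$ for every prime divisor $G$ on $T$. For $G=Y_v$ this number is $\sum_{u\neq v}(\alpha_u^2-\alpha_v^2)_{Y_u\cap Y_v}=0$.

Let $G$ be flat over $\Lambda$, and choose a projective strictly semistable alteration $g\colon G'\to G$. Each component of $G'_0$ maps into some $Y_u$, and for $\beta\in\cK$ we pull back $\beta_u$ to it. The classes $\beta_u$ and $\beta_v$ have the same degree on every curve in $Y_u\cap Y_v$. So we get a well-defined element $g^*\beta$ of the space $\cK$ of $G'$. The cycle $g_*[G'_0]$ is a positive multiple of $\sum_u[G\cap Y_u]$, so $(g^*\beta,g^*\beta)$ is a fixed positive multiple of $\langle\beta,\beta\rangle_G$. By Lemma~\ref{index} for $G'$, the form $\langle\ ,\ \rangle_G$ on $\cK$ has at most one positive eigenvalue.

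To prove the claim it is thus enough to find $\beta\in\cK$, outside the radical of this form, with $\langle\alpha,\beta\rangle_G=0$ and $\langle\beta,\beta\rangle_G\geq0$. If $\dim\pi(G)\geq2$, take $\beta=\bar L$. Indeed $\langle\alpha,\bar L\rangle_G=\langle\alpha,\bar G\rangle_L=0$, and computing on the generic fiber gives $\langle\bar L,\bar L\rangle_G\geq0$ and $\langle\bar L,\bar H\rangle_G>0$. If $\dim\pi(G)\leq1$, take $\beta=\bar H$. Then $\langle\bar H,\bar H\rangle_G>0$, and by (i)
\[
\langle\alpha,\bar H\rangle_G=W\cdot(H\cap[G])=0.
\]
The claim follows.

Since $L$ is big on the generic fiber, $tL-H$ is linearly equivalent to an effective divisor on $T$ for some $t>0$; here we may add a multiple of the principal divisor $T_0$. The claim gives $\langle\alpha,\alpha\rangle_H\geq t\langle\alpha,\alpha\rangle_L=0$. On the other hand, $\langle\alpha,\bar L\rangle_H=\langle\alpha,\bar H\rangle_L=0$ and $\langle\bar L,\bar L\rangle_H>0$. Lemma~\ref{index} now gives $\alpha\in\cV\subset\cR$. Hence $W\in\cR$, as required.
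\end{proof}

\section{The Least Denominators}

Let $\Gamma(R)\subset\mathbb Z$ be the subgroup generated by the multiplicities of all $\pp m$-primary ideals. Its generator was studied by Gabber, Liu and Lorenzini \cite{GLL}. If $R$ has a single minimal prime $P$, then the associativity formula gives
\begin{equation}\label{eq:gamma}
\Gamma(R)\subset\ell(R_P)\,\mathbb Z.
\end{equation}
By (\ref{eq:clu}), the colength of a licci ideal lies in $\Gamma(R)$. Call an integer $c\geq1$ {\em admissible in dimension} $d$ if $c\,\ell(R/\pp a)\in\Gamma(R)$ for every $d$-dimensional Gorenstein local ring $R$ with algebraically closed residue field and every perfect $\pp m$-primary ideal $\pp a$.

\begin{theorem}\label{sharp}
\hfill
\begin{itemize}
\item[(a)] In dimensions $1$ and $2$, every $c$ is admissible.
\item[(b)] In dimensions $3$ and $4$, $c$ is admissible if and only if it is even.
\item[(c)] In dimension $d\geq5$, no $c$ is admissible.
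\end{itemize}
\end{theorem}

We need two lemmas. The first passes from modules to ideals, as in Smoke \cite{Sm}. The second is in the spirit of \cite{GLL}.

\begin{lemma}\label{cyclic}
Let $A$ be a Cohen-Macaulay local ring of dimension $d\geq2$, and let $M$ have finite length and finite projective dimension. There are a perfect ideal $\pp a$ of finite colength and a parameter ideal $\pp c$ such that $A/\pp a$ has a filtration whose factors are $M$, once, and copies of $A/\pp c$.
\end{lemma}

\begin{proof}
Choose $\pp c\subset\operatorname{ann}M$. The module $\pp c^t/\pp c^{t+1}$ is free over $A/\pp c$ of rank $\binom{t+d-1}{d-1}$, so it maps onto $M$ for large $t$. Let $\pp a/\pp c^{t+1}$ be the kernel. Then $0\to M\to A/\pp a\to A/\pp c^t\to0$ is exact, and the assertion follows.
\end{proof}

\begin{lemma}\label{lengths}
Let $R$ be a complete Cohen-Macaulay local ring with algebraically closed residue field. Then $\ell(R_P)\in\Gamma(R)$ for every minimal prime $P$.
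\end{lemma}

\begin{proof}
The regular locus of $R/P$ is open. So there is a prime $Q_1\supset P$ of dimension one that contains no other minimal prime and for which $(R/P)_{Q_1}$ is regular. By prime avoidance, choose part of a system of parameters $x=x_1,\dots,x_{d-1}$ of $R$ that generates the maximal ideal of $(R/P)_{Q_1}$. Then $\e((x)R_{Q_1})=\ell(R_P)$.

Let $Q_1,\dots,Q_t$ be the minimal primes of $(x)$. The normalization of $R/Q_u$ is a discrete valuation ring with the same residue field; call its valuation $v_u$. For $y\in\pp m$ outside all $Q_u$, the associativity formula for systems of parameters reads
\[
\e((x,y))=\sum_u\e((x)R_{Q_u})\,v_u(y).
\]
In the total quotient ring of $R/\bigcap Q_u$, take an element with $v_1=1$ and $v_u=0$ for $u>1$. Write it as $y/y'$ with $y,y'\in\pp m$ outside all $Q_u$. Then $\e((x,y))-\e((x,y'))=\ell(R_P)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{sharp}$]
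Corollary~\ref{integral} proves (a), and shows that $2$ is admissible in dimension $3$. Let $d=4$. We may assume that $R$ is complete. If $F$ resolves $R/\pp a$, then $\ch_0(F)=\ch_2(F)=0$, so Theorem~\ref{RR}(a) gives
\[
2\,\ell(R/\pp a)=2\chi_\infty(F)=\sum_{P\text{ minimal}}\ell(R_P)\big(\chi(F\otimes R/P)+\chi(F^*\otimes R/P)\big).
\]
This lies in $\Gamma(R)$ by Lemma~\ref{lengths}.

It remains to give examples, which we do over an algebraically closed field $k$. They will have a single minimal prime, and we shall use only (\ref{eq:gamma}). Passing from $R$ and $\pp a$ to $R[t]_{(\pp m,t)}$ and $(\pp a,t)$ preserves perfection, the colength, and the length at the minimal prime. So it is enough to treat $d=3$ and $d=5$.

\smallskip
\noindent{\em Dimension three.}
We use the method of Roberts and Srinivas \cite{RS} with integer coefficients, as in \cite[\S4]{DK}. Let $Y$ be the blow-up of $\mathbb P^2$ at a point, with line class $l$ and exceptional class $\varepsilon$. Embed it in $\mathbb P^4$ by $h=2l-\varepsilon$ as the cubic scroll. The local ring $(A,\pp n)$ at the vertex of the cone is a three-dimensional Cohen-Macaulay domain. The blow-up $Z$ of $\pp n$ has exceptional divisor $Y$ and a projection $\rho\colon Z\to Y$, with $\OO_Z(-Y)=\rho^*\OO_Y(h)$.

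Let $\beta=l-2\varepsilon$, so that $\beta h=0$ and $\beta^2=-3$. Put $\xi=[\OO_Y(\beta)]-1\in K_0(Y)$. On a smooth rational surface, a class in $K_0$ is determined by its rank, its first Chern class, and the degree of its second Chern character. Hence $\xi\,(1-[\OO_Y(h)])=0$. It follows that the class
\[
\eta=\rho^*\xi\cdot[\OO_Z(-Y)\to\OO_Z]\in K_0(Z\text{ on }Y)
\]
maps to zero in $K_0(Z)$. By the localization sequence \cite[7.4]{TT}, $\eta$ is the boundary of an element of $K_1(Z\setminus Y)=K_1(\Spec A\setminus\{\pp n\})$. The boundary $\kappa\in K_0(A\text{ on }\pp n)$ of the same element pulls back to $\eta$. Therefore
\[
\chi_\infty(\kappa)=\int_Y(e^\beta-1)\Big(1+\frac h2+\frac{h^2}6\Big)=-\frac32.
\]

The group $K_0(A\text{ on }\pp n)$ is generated by modules of finite length and finite projective dimension \cite[Proposition 2]{RS}. So one of them has nonintegral Dutta multiplicity. By Lemma~\ref{cyclic} and Remark~\ref{koszul}, there is a perfect $\pp n$-primary ideal $\pp a$ with $\chi_\infty(A/\pp a)\notin\mathbb Z$.

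The trivial extension $R=A\ltimes\omega_A$ is Gorenstein, and $\Gamma(R)\subset2\mathbb Z$ by (\ref{eq:gamma}). Since $R$ is a maximal Cohen-Macaulay $A$-module, a finite free resolution of $A/\pp a$ extends to one of $R/\pp aR$. Thus $\pp aR$ is perfect. Extension to $R$ doubles multiplicities, so Theorems~\ref{main} and \ref{chern} give
\[
\ell(R/\pp aR)=2\chi_\infty(A/\pp a).
\]
This integer is odd, and so no odd $c$ is admissible.

\smallskip
\noindent{\em Dimension five.}
Let $A$ be the local ring at the origin of the hypersurface $ux+vy+wz=0$ in $k^6$, and let $P=(u,v,w)$. Miller and Singh \cite{MS} constructed an $A$-module of finite length and finite projective dimension whose intersection multiplicity with $A/P$ is $-2$. For a parameter ideal $\pp c$, the intersection multiplicity of $A/\pp c$ with $A/P$ is $0$. By Lemma~\ref{cyclic} there is a perfect ideal $\pp a$ of finite colength such that the resolution $F$ of $A/\pp a$ satisfies $\chi(F\otimes A/P)=-2$.

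Given $c$, choose $r\geq2c$ and an exact sequence
\[
0\longrightarrow N\longrightarrow A^{r+1}\longrightarrow A\longrightarrow A/P\longrightarrow0.
\]
The ring $A/P$ is regular of dimension $3$. So $N$ is maximal Cohen-Macaulay of rank $r$, and $\Ext^2(A/P,A)\cong A/P$. Dualizing gives the exact sequence
\[
0\longrightarrow A\longrightarrow A^{r+1}\longrightarrow N^*\longrightarrow A/P\longrightarrow0.
\]
Hence $\chi(F\otimes N)=\chi(F\otimes N^*)=r\,\ell(A/\pp a)-2$.

The ring $B=A\ltimes N$ is Cohen-Macaulay with $\omega_B=\Hom_A(B,A)$. So $R=B\ltimes\omega_B$ is Gorenstein of dimension $5$. As an $A$-module it is $A^2\oplus N\oplus N^*$, and its reduced ring is $A$. Thus $\Gamma(R)\subset(2r+2)\mathbb Z$ by (\ref{eq:gamma}). As before $F\otimes R$ resolves $R/\pp aR$, and
\[
\ell(R/\pp aR)=\chi(F\otimes R)=(2r+2)\,\ell(A/\pp a)-4.
\]
Since $0<4c<2r+2$, the number $c\,\ell(R/\pp aR)$ does not lie in $\Gamma(R)$.
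\end{proof}

\begin{remark}
Suppose that we allow all infinite residue fields in the definition of admissibility. Then Theorem~\ref{sharp} remains true for $d\neq4$, with the same proof. For $d=4$, Corollary~\ref{integral} and the example above show that the least admissible integer is $2$ or $6$. We have not decided which.
\end{remark}

\end{document}
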